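\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\eps}{\varepsilon}

\begin{document}
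\title[Automorphisms among Cremona transformations]{Sparsity of automorphisms and density of pseudo-automorphisms among Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $d\ge2$, the variety of Cremona transformations of $\BP^3$ of degree $d$ has a Zariski open dense subset in which no element is conjugate to an automorphism of a projective threefold. The same holds for the linear twists of any fixed non-linear transformation. Both statements were known only outside a countable union of subvarieties. Pseudo-automorphisms can behave in the opposite way: for every $m\ge3$, the twists of the standard involution of $\BP^m$ that lift to a pseudo-automorphism of a blow-up at finitely many points are Zariski dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A birational transformation $f$ of $\BP^m_{\BC}$ is \emph{regularizable} if it is birationally conjugate to an automorphism of a smooth projective variety. Such a conjugacy turns the growth of degrees into linear algebra. For instance, the dynamical degree
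\[
\lambda_1(f)=\lim_{n\to\infty}(\deg f^n)^{1/n}
\]
becomes the spectral radius of an automorphism of a N\'eron--Severi lattice.

In the 2000s, Bedford--Kim \cite{BK09} and McMullen \cite{McM} found infinite series of regularizable quadratic maps of $\BP^2$ with $\lambda_1>1$. In dimension three, examples have been much harder to find. Primitive ones were constructed by Oguiso--Truong \cite{OT}, and strong constraints were obtained by Bayraktar--Cantat \cite{BC} and Lesieutre \cite{Le}. The search was therefore widened to \emph{pseudo-automorphisms}, the birational self-maps which are isomorphisms in codimension one.

\medskip
Our purpose is to measure how rare these maps are in the Zariski topology. We show that regularizable maps of $\BP^3$ are \emph{nowhere dense} in every degree $d\geq 2$. We also show that pseudo-automorphisms are \emph{dense} among the twists of the standard involution, in every dimension $m\ge 3$.

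\subsection{Regularizable maps in families}
Let $\Bir_d(\BP^m)$ be the variety of complex Cremona transformations of degree $d\ge 2$. For $g\in\Bir_d(\BP^m)$, set
\[
\Reg(g):=\{A\in\PGL_{m+1}(\BC): A\circ g\text{ is regularizable}\}.
\]
Dolgachev asked whether $\Reg(g)$ can be the whole group. In 2020, Cantat, D\'eserti and Xie \cite[Part~A]{CDX} answered this negatively in every dimension, by showing that $\Reg(g)$ lies in a countable union of proper subvarieties. They also raised the problem of describing the loci in which regularizable maps are dense. For $m=2$ they asked specifically whether these maps are Zariski dense in $\Bir_d(\BP^m)$. In 2026, Kuznetsova \cite[Thm.~3.1]{Ku26} showed that a very general twist $A\circ g$ is not even conjugate to a pseudo-automorphism.

These arguments remove one proper subvariety for each iterate of the map, so they say nothing about Zariski closures. Theorem~\ref{ThmDense} below shows that the difference matters: in Kuznetsova's statement, ``very general'' cannot be replaced by ``general''.

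Most constructions of pseudo-automorphisms of point blow-ups start from the standard involution
\[
\sigma\colon[X_0:\dots:X_m]\longmapsto[X_0^{-1}:\dots:X_m^{-1}].
\]
One looks for $A$ such that the points onto which $A\circ\sigma$ contracts the coordinate hyperplanes are eventually mapped to the coordinate points. This was achieved by Perroni--Zhang \cite{PZ} and Bedford--Diller--Kim \cite{BDK} using an invariant curve, and by Bedford--Cantat--Kim \cite{BCK} within a special family on $\BP^3$.

\subsection{Main results}
Our first result settles the density problem in dimension three.

\begin{thm}\label{ThmSparse}
Let $d\ge2$ and let $B\subseteq\Bir_d(\BP^3)$ be an irreducible subvariety. Then the set
\[
\{(A,g)\in\PGL_4(\BC)\times B: A\circ g\text{ is regularizable}\}
\]
is not Zariski dense in $\PGL_4\times B$.
\end{thm}

Taking for $B$ an irreducible component of $\Bir_d(\BP^3)$, or a point, we get the following.

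\begin{cor}
Let $d\ge2$.
\begin{itemize}
\item[-] There is a Zariski open dense subset of $\Bir_d(\BP^3)$ containing no regularizable map.
\item[-] For every $g\in\Bir_d(\BP^3)$, the set $\Reg(g)$ is contained in a hypersurface of $\PGL_4$.
\end{itemize}
\end{cor}

Our second result goes in the other direction.

\begin{thm}\label{ThmDense}
Let $m\ge3$. The set of $A\in\PGL_{m+1}(\BC)$ such that $A\circ\sigma$ lifts to a pseudo-automorphism of the blow-up of $\BP^m$ at finitely many distinct points is Zariski dense in $\PGL_{m+1}$.
\end{thm}

\begin{remark}\label{RemIntro}
For $m=3$, the two theorems and Corollary~\ref{CorLambda} give a Zariski dense set of twists of $\sigma$ that lift to non-regularizable pseudo-automorphisms, with $\lambda_1$ as close to $3$ as we wish. For earlier non-regularizable pseudo-automorphisms, see \cite{BK14,Ku22}. Theorem~\ref{ThmDense} does not extend to all Cremona maps; see Proposition~\ref{PropPseudoSparse}.
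\end{remark}

Theorem~\ref{ThmSparse} is analogous to the sparsity of postcritically finite endomorphisms of $\BP^m$, $m\ge2$, proved by Gauthier--Taflin--Vigny \cite{GTV}. The methods are different.

\subsection{Sketch of proof}
Infinite orbits of curves of indeterminacy are a known obstruction to regularization \cite{Ku22,LU}. The difficulty is to make infinitely many iterates behave well on a single Zariski open set. This is achieved by the following statement. In it, $g$ is the generic member of $B$, $e=\deg g^{-1}$, and $f_s=A_s\circ g_s$ is the map with parameter $s$.

\begin{thm}[Theorem~\ref{ThmPersist}]
Assume $e<d^2$, and let $Q$ be a curve defined over $\overline{\BC(B)}$. For all $s$ in a Zariski open dense set, the forward orbit of $A_sQ_s$ never falls into the exceptional locus of $f_s$, and its degrees tend to infinity.
\end{thm}

The first ingredient is a bigness statement. It gives an inequality between the degrees of a curve at three different times, valid for curves outside a fixed surface, and this inequality propagates fast growth. The use of Siu's criterion to obtain such recursive inequalities is due to Xie \cite{Xie}. Since we follow one special curve, we must also keep its orbit out of the bad surface. We do so with a second bigness statement, on the surface itself.

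This proves Theorem~\ref{ThmSparse} unless $d=e^2$ or $e=d^2$. In these two cases we use an arithmetic obstruction, obtained from the Galois conjugates of $\lambda_1$.

For Theorem~\ref{ThmDense}, we let $A\circ\sigma$ degenerate to a linear map. On this boundary the orbit equations are overdetermined by one, but they have many solutions over finite fields. We construct solutions for which the linear map has order divisible by the characteristic, prove that they are isolated, and lift them to characteristic zero, where they leave the boundary. Lifting rigid objects from finite fields is a familiar strategy; see \cite{BHT} for rational curves on K3 surfaces.

\subsection{Organization of the paper}
In \S\ref{SecGeneric} we study the generic twist, and in \S\ref{SecIneq} we prove the degree inequalities. The two obstructions are established in \S\ref{SecObstr}, and Theorem~\ref{ThmSparse} is deduced in \S\ref{SecProof}. Theorem~\ref{ThmDense} is proved in \S\ref{SecDense}. In \S\ref{SecHigher} we explain what is missing for sparsity in dimension at least four.

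\section{The generic twist}\label{SecGeneric}
In this section we compute degree growth at the generic point of the parameter space.

\subsection{Notation}
Let $f$ be a Cremona transformation of $\BP^3$ in characteristic zero, given by coprime forms, and let $\Exc(f)$ be the zero set of their Jacobian determinant. This set is the union of the surfaces contracted by $f$, and it contains the indeterminacy locus $\Ind(f)$. The map $f$ induces an isomorphism
\[
\BP^3\setminus\Exc(f)\xrightarrow{\ \sim\ }\BP^3\setminus\Exc(f^{-1}).
\]
Curves are irreducible, and images of subvarieties are strict transforms.

\begin{defn}
A sequence $C_0,\dots,C_n$ of irreducible subvarieties is a \emph{regular orbit} of $f$ if $C_i\not\subseteq\Exc(f)$ and $C_{i+1}=f(C_i)$ for all $i<n$. Equivalently, $C_n,\dots,C_0$ is a regular orbit of $f^{-1}$. We use the same term for infinite forward and backward orbits.
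\end{defn}

Fix $B$ as in Theorem~\ref{ThmSparse} and put $S=\PGL_4\times B$. Let $K_0\subseteq K$ be algebraic closures of $\BC(B)\subseteq\BC(S)$. Let $g$ be the generic member of $B$, defined over $K_0$, and let $A\in\PGL_4(K)$ be the generic element. Set
\[
f=A\circ g,\qquad e=\deg g^{-1}.
\]
B\'ezout's theorem gives $e\le d^2$ and $d\le e^2$. Since $A^{-1}f^{-1}A=A^{-1}\circ g^{-1}$ and $A^{-1}$ is again generic, every result on $f$ has a counterpart for $f^{-1}$, with $d$ and $e$ exchanged.

Finitely many varieties and maps over $K$ always spread out over a variety $S'$ with a dominant, generically finite morphism to $S$. We write $f_s,Q_s,\dots$ for their specializations at $s\in S'(\BC)$. The words \emph{for general $s$} mean for all $s$ in a Zariski open dense subset of such an $S'$. The image of that subset contains a Zariski open dense subset of $S$.

\subsection{Orbits of constant subvarieties}
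The first assertion below is close to \cite[Lem.~1.6]{CDX}. We need the second one for surfaces which depend on $A$.

\begin{lemma}\label{LemOrbit}
Let $Q\subsetneq\BP^3$ be an irreducible subvariety defined over $K_0$. The forward orbit $Q_n:=f^n(AQ)$, $n\geq 0$, is regular. Each surface $Y\subset\BP^3_K$ contains $Q_n$ for only finitely many $n$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is a point $x\in\BP^3(K_0)$. Consider triples $(u,v,t)$ of the following kind:
\begin{itemize}
\item[-] $u=(u_1,u_2,u_3)$ are affine coordinates on the complement of a plane, with origin outside $\Exc(g^{-1})$;
\item[-] $v$ is a second such coordinate system, with $u\circ g=v+O(|v|^2)$;
\item[-] $t\in\mathbb G_m^3$.
\end{itemize}
For given $u$, the possible $v$ form an affine space. So the triples form an irreducible $K_0$-variety. Each of them determines an element $A'\in\PGL_4$ by $v_i\circ A'=t_iu_i$, and then
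\begin{equation}\label{EqLocal}
v_i\circ(A'g)=t_i\bigl(v_i+O(|v|^2)\bigr).
\end{equation}
We obtain in this way every $A'$ for which $A'g$ has a fixed point outside $\Exc(g)$ with diagonalizable differential. If the $t_i$ are distinct and different from $1$, such a fixed point persists under deformation of $A'$. Hence $(u,v,t)\mapsto A'$ is dominant, and we may assume that $A$ comes from the generic triple.

Choose $w_1,w_2,w_3\in(1,2)$ linearly independent over $\BQ$. Take the monomial valuation on $K_0(u,v)(t)$ which is trivial on $K_0(u,v)$ and gives $t_i$ the value $w_i$. Extend it to an algebraic closure containing $K$.

Put $x_n=f^n(Ax)$. The coordinates $u_i(x)$ are finite and non-zero, so $v_i(x_0)$ has valuation $w_i$. By \eqref{EqLocal} and induction, $v_i(x_n)$ has valuation $(n+1)w_i$; indeed the higher order terms have valuation greater than $2(n+1)>(n+1)w_i$. Thus $x_n$ reduces to the origin $v=0$, which lies outside $\Exc(g)$, and the orbit is regular.

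Finally, a term $c_Iv^I$ of an equation of $Y$ has valuation $\mathrm{val}(c_I)+(n+1)\langle I,w\rangle$ at $x_n$. The numbers $\langle I,w\rangle$ are distinct. So for large $n$ exactly one term has minimal valuation, and $x_n\notin Y$.
\end{proof}

\subsection{Degree growth}
\begin{lemma}\label{LemGrowth}
\begin{enumerate}
\item[(i)] For a curve $Q$ over $K_0$, we have $\deg f^n(AQ)=d^n\deg Q$ for all $n\geq 0$. In particular $\deg f^n=d^n$.
\item[(ii)] If an irreducible surface $Y\subset\BP^3_K$ has a regular backward orbit, then there is $c>0$ such that $\deg f^{-n}(Y)\ge c\,d^n$ for all $n\geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the quadruple of forms defining $g$, and lift $A$ to a matrix.

(i) Choose a line $\Lambda_1$ disjoint from $\Ind(g)$, and a line $\Lambda_2$ disjoint from $Q\cup g(\Lambda_1)$. Let $A_0$ be a matrix of rank two with image $\Lambda_1$ and kernel $\Lambda_2$. The forms $(A_0G)^n\circ A_0$ have no common zero on $Q$. This is an open condition on the matrix, so it holds for $A$. Hence $f^nA|_Q$ is a morphism which pulls $\CO(1)$ back to $\CO(d^n)$. It is birational onto its image by Lemma~\ref{LemOrbit}. This gives the formula, and with it $\deg f^n\geq d^n$.

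(ii) Put $Y_n=f^{-n}(Y)$. Substitute $AG$ into the equation of $Y_n$. The resulting divisor has degree $d\deg Y_n$. It is the sum of $Y_{n+1}$ and of multiples of those components $D$ of $\Exc(g)$ for which $Ag(D)\subseteq Y_n$. This inclusion implies $f^n(Ag(D))\subseteq Y$, so by Lemma~\ref{LemOrbit} it holds for only finitely many $n$. Hence $\deg Y_{n+1}=d\deg Y_n$ for all large $n$.
\end{proof}

\section{Degree inequalities for curves}\label{SecIneq}
We now transfer Lemma~\ref{LemGrowth}.(i) from the generic point to a Zariski open set. Throughout this section we assume $e<d^2$. Fix any integer $N\geq 1$ with $d^{2N}\ge200\,e^N$, and put $\rho=d^N/10$. Then
\begin{equation}\label{EqRho}
\rho^2\ge2e^N,\qquad \rho\,(d/e)^N\ge20 .
\end{equation}

We use Siu's criterion \cite[Thm.~2.2.15]{Laz}: if $P$ and $H$ are nef $\BQ$-divisors on a projective variety of dimension $k$ and $P^k>k\,P^{k-1}H$, then $P-H$ is big.

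\subsection{The inequality outside a surface}
\begin{prop}\label{PropIneq}
There is a possibly reducible surface $Z\subset\BP^3_K$ with the following property for general $s$. Every curve $C\not\subseteq Z_s$ has a regular orbit $f_s^{-N}(C),\dots,f_s^N(C)$, and
\begin{equation}\label{EqIneq}
\deg f_s^N(C)+e^N\deg f_s^{-N}(C)\ \ge\ 2\rho\deg C .
\end{equation}
In particular, if $\deg C\ge\rho\deg f_s^{-N}(C)$, then $\deg f_s^N(C)\ge\rho\deg C$.
\end{prop}
\begin{proof}
Let $\pi\colon X\to\BP^3_K$ be a birational morphism from a smooth projective variety such that $f^N\pi$ and $f^{-N}\pi$ are morphisms. Let $H_0,H_+,H_-$ be the pull-backs of a plane by $\pi$, $f^N\pi$, $f^{-N}\pi$. These classes are nef. By Lemma~\ref{LemGrowth}.(i) and its counterpart for $f^{-1}$,
\[
H_+H_-^2=\deg f^{2N}=d^{2N},\qquad H_0H_-^2=d^N,\qquad H_0H_+^2=e^N .
\]
The classes $d^NH_0-H_+$ and $e^NH_0-H_-$ are effective, so $H_+H_-H_0\le d^Ne^N$. For $P=H_++e^NH_-$ we get
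\[
P^3\ge3e^{2N}d^{2N},\qquad P^2H_0\le e^N+2e^{2N}d^N+e^{2N}d^N\le4e^{2N}d^N .
\]
Since $2\rho=d^N/5$, we have $P^3>3P^2\cdot(2\rho H_0)$. So $P-2\rho H_0$ is big, and a positive multiple of it is linearly equivalent to an effective divisor $\Delta$.

Choose $Z$ containing $\pi(\Delta)$, the locus over which $\pi$ is not an isomorphism, and all points without a regular orbit of length $N$ in both directions. Spread out these data. For general $s$, the strict transform of a curve $C\not\subseteq Z_s$ is not contained in $\Delta_s$. So it meets $\Delta_s$ non-negatively, which is \eqref{EqIneq}. The last assertion follows because $e^N/\rho\le\rho$.
\end{proof}

\subsection{Curves inside a surface}
\begin{defn}
A regular orbit of curves $C_0,\dots,C_n$ is \emph{expanding} if $\deg C_i\ge\rho\deg C_{i-N}$ for $N\le i\le n$.
\end{defn}
Such an orbit satisfies $\deg C_n\ge\rho^{\lfloor n/N\rfloor}$.

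\begin{prop}\label{PropAvoid}
For every surface $Z\subset\BP^3_K$ there is an integer $M$ with the following property for general $s$. If $C_0,\dots,C_n$ is an expanding orbit of $f_s$ and $n\ge M$, then $C_n\not\subseteq Z_s$.
\end{prop}
\begin{proof}
We may assume that $Z$ is irreducible.

Suppose first that the backward orbit of $Z$ is not regular. Then there is a least $j\ge0$ with $f^{-j}(Z)\subseteq\Exc(f^{-1})$. If $n>j$ and $C_n\subseteq Z_s$, then $C_{n-j}\subseteq\Exc(f_s^{-1})$, contrary to regularity. So $M=j+1$ works.

Suppose now that the backward orbit is regular, and let $c$ be as in Lemma~\ref{LemGrowth}.(ii). Fix a rational number $c'$ with $0<c'<c/(2\deg Z)$. By \eqref{EqRho}, there is $j\geq 1$ such that $k=jN$ satisfies
\[
c'(d/e)^k>\rho^{-j}.
\]
Let $\widetilde Z\to Z$ be a resolution on which $f^{-k}$ is a morphism. Let $H_0$ and $H_-$ be the pull-backs of a plane by the two maps from $\widetilde Z$ to $\BP^3$. Then
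\[
H_-^2=\deg f^{-k}(Z)\ge c\,d^k,\qquad H_-H_0\le e^k\deg Z .
\]
By Siu's criterion, $H_--c'(d/e)^kH_0$ is big, so it has an effective multiple.

Let $Z'\subset Z$ be the union of the image of this effective divisor and of the locus over which $\widetilde Z\to Z$ is not an isomorphism. Then $\dim Z'\le1$. After spreading out, the curves contained in $Z'_s$ have degree at most a constant $\delta$.

Choose $M\ge k$ with $\rho^{\lfloor M/N\rfloor}>\delta$. If $n\ge M$ and $C_n\subseteq Z_s$, then $C_n\not\subseteq Z'_s$, and therefore
\[
\deg C_{n-k}\ge c'(d/e)^k\deg C_n>\rho^{-j}\deg C_n .
\]
This is impossible in an expanding orbit.
\end{proof}

\subsection{Persistence of growth}
\begin{thm}\label{ThmPersist}
Assume $e<d^2$, and let $Q$ be a curve over $K_0$. For general $s$, the forward orbit of $A_sQ_s$ under $f_s$ is regular and its degrees tend to infinity.
\end{thm}
\begin{proof}
Take $Z$ from Proposition~\ref{PropIneq}, and then $M\ge N$ from Proposition~\ref{PropAvoid}. Put $C_0=A_sQ_s$. By Lemmas~\ref{LemOrbit} and~\ref{LemGrowth}.(i), for general $s$ the finite orbit $C_0,\dots,C_{M+N}$ is regular with $\deg C_i=d^i\deg Q$. So it is expanding. We impose no further condition on $s$.

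Suppose that $C_0,\dots,C_n$ is expanding, with $n\ge M+N$. Put $i=n+1-N$, so that $M\le i\le n$. Proposition~\ref{PropAvoid} gives $C_i\not\subseteq Z_s$. By Proposition~\ref{PropIneq} applied to $C_i$, the orbit extends regularly to $C_{n+1}$, and $\deg C_{n+1}\ge\rho\deg C_i$. So $C_0,\dots,C_{n+1}$ is expanding, and we conclude by induction.
\end{proof}

We also need a special case of Xie's semicontinuity theorem \cite{Xie}, which is immediate here.

\begin{cor}\label{CorLambda}
Assume $e<d^2$ and let $\eta>0$. For general $s$, we have $\lambda_1(f_s)>d-\eta$.
\end{cor}
\begin{proof}
For general $s$ we have $\deg f_s^N=d^N\ge\rho$. Fix such an $s$ and a very general line $C$. No iterate of $C$ lies in $Z_s$, and $\deg f_s^n(C)=\deg f_s^n$ for all $n$. Proposition~\ref{PropIneq} gives $\deg f_s^{jN}\ge\rho^j$ for all $j$. So $\lambda_1(f_s)\ge10^{-1/N}d$, and $N$ can be taken arbitrarily large.
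\end{proof}

\section{Two obstructions to regularization}\label{SecObstr}
In this section we work with a single map over $\BC$.

\subsection{Curves with unbounded orbit}
\begin{lemma}\label{LemModel}
Let $f$ be a regularizable transformation of $\BP^3$. There is a birational map $\psi$ from $\BP^3$ to a normal projective variety $V$ such that:
\begin{enumerate}
\item[(i)] $F=\psi f\psi^{-1}$ is an automorphism of $V$;
\item[(ii)] the largest open set $U$ on which $\psi$ is an open immersion meets every curve whose forward or backward orbit is regular and of unbounded degree.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any $\psi$ satisfying (i). Among the finitely many surfaces $Y$ contracted by $\psi$, consider those whose valuation $\mathrm{ord}_Y$ has a finite orbit under $f$. Let $\mathcal V$ be the union of these orbits.

For $v\in\mathcal V$, blow up the center of $v$ on $V$, then its center on the new variety, and so on. By Zariski's lemma \cite[Lem.~2.45]{KM}, after finitely many steps the local ring at the center is the valuation ring of $v$. Let $V_v$ be the first variety where this happens. The construction is canonical, so $F$ lifts to isomorphisms $V_v\to V_{F(v)}$. It therefore lifts to the normalization of the main component of the fiber product of all the $V_v$ over $V$.

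Replace $V$ by this variety. No new surface is contracted, and now no surface contracted by $\psi$ has a valuation with finite orbit.

Let $C$ be a curve as in (ii), say for the forward orbit, and suppose $C\cap U=\emptyset$. For $x\notin\Exc(f)$, we have $x\in U$ if and only if $f(x)\in U$. So all $f^n(C)$ are disjoint from $U$. Since $V$ is normal, the complement of $U$ consists of the contracted surfaces and of finitely many curves and points. As the degrees are unbounded, some $f^n(C)$ lies in a contracted surface $Y$.

The forward orbit of $Y$ is then regular, and consists of surfaces disjoint from $U$. There are only finitely many such surfaces. So $\mathrm{ord}_Y$ has a finite orbit, a contradiction.
\end{proof}

\subsection{Galois conjugates of the dynamical degree}
Let $F$ be an automorphism of a smooth projective threefold $V$. Its dynamical degrees $\lambda_1$ and $\lambda_2=\lambda_1(F^{-1})$ are the spectral radii of $F^*$ and of its inverse on $N^1(V)$. They are birational invariants \cite{DS}. Since $F^*$ preserves the nef cone, $\lambda_1$ is an eigenvalue; in particular it is an algebraic unit.

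Step~1 of the next proof is a case of a theorem of Truong \cite{Tr}. Steps~2 and~3 are in the spirit of Lo Bianco's study \cite{LB} of the conjugates of $\lambda_1$. Step~4 uses the following fact from additive combinatorics.
\begin{itemize}
\item[(AP)] For each $c>0$, every sufficiently large finite subset $\CG$ of a torsion-free abelian group having at least $c|\CG|^3$ solutions of $\alpha_1+\alpha_2=\alpha_3+\alpha_4$ contains a non-trivial three-term arithmetic progression.
\end{itemize}
Indeed, by the Balog--Szemer\'edi theorem \cite{BS}, such a set has a subset of proportional size with bounded doubling; see \cite[\S2.5]{TV}. By \cite{Ru}, a large set with bounded doubling contains a three-term progression.

\begin{lemma}\label{LemGalois}
There is an absolute constant $n_0$ such that, if $\lambda_1^4>\lambda_2^5$, then $\lambda_1$ has degree at most $n_0$ over $\BQ$.
\end{lemma}
\begin{proof}
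Write $\lambda=\lambda_1$, $a=\log\lambda_1$ and $b=\log\lambda_2$, so that $0\le b<4a/5$. Let $\CE$ be the set of eigenvalues of $F^*$ on $N^1(V)_\BC$, and let $\CG\subseteq\CE$ be the set of conjugates of $\lambda$. The set $\CE$ is Galois stable, and $-b\le\log|\alpha|\le a$ for $\alpha\in\CE$. Fix an ample class $H$. We use two facts.
\begin{enumerate}
\item[(a)] If $u,v$ are eigenvectors for $\alpha,\beta$ and $(\alpha\beta)^{-1}\notin\CE$, then $uvH=0$. Otherwise $x\mapsto uvx$ would be an eigenvector of the transpose of $F^*$, with eigenvalue $(\alpha\beta)^{-1}$.
\item[(b)] By the Hodge index theorem, a real subspace which is totally isotropic for $(x,y)\mapsto xyH$ has dimension at most one.
\end{enumerate}

\emph{Step 1. If $\alpha\in\CE$ and $\log|\alpha|>b/2$, then $\alpha=\lambda$.} Let $u$ be an eigenvector for $\alpha$, and $\theta$ a real eigenvector for $\lambda$. By (a), the span of $\theta,u,\bar u$ is totally isotropic. By (b), $u\in\BC\theta$.

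\emph{Step 2. Real eigenvalues.} Put $\CE_0=\{\beta\in\CE:\beta^{-2}\notin\CE\}$. This set is Galois stable and contains $\lambda$, so it contains $\CG$. Eigenvectors for elements of $\CE_0$ are isotropic by (a). By (a) and (b), two distinct real elements $\beta,\beta'\in\CE_0$ therefore satisfy $(\beta\beta')^{-1}\in\CE$. Taking $\beta'=\lambda$ gives
\begin{equation}\label{EqReal}
\log|\beta|\le b-a\qquad\text{for all real }\beta\in\CE_0\setminus\{\lambda\}.
\end{equation}
Since $2(a-b)>b/2$, Step~1 shows that any two distinct such $\beta$ have product $\lambda^{-1}$. So $\CE_0$ has at most three real elements.

\emph{Step 3. Non-real conjugates.} Let $\alpha\in\CG$ be non-real, with eigenvector $u$. Both $u$ and $\bar u$ are isotropic, so $u\bar uH\ne0$ by (b). Hence $\beta:=(\alpha\bar\alpha)^{-1}$ lies in $\CE$. We claim that $\beta\in\CE_0$.

Choose a Galois automorphism $\tau$ with $\tau\alpha=\lambda$. Put $\alpha'=\tau\bar\alpha$ and $\gamma=\tau\beta=(\lambda\alpha')^{-1}$. Then $\log|\gamma|\le b-a$. If $\gamma^{-2}\in\CE$, then $\gamma^{-2}=\lambda$ by Step~1, that is, $\lambda=\alpha'^{-2}$. Conjugating $\alpha'$ to $\lambda$, we would get $\lambda^{-2}\in\CG$, which is false. So $\gamma\in\CE_0$, and the claim follows.

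By \eqref{EqReal}, either $\lambda\alpha\bar\alpha=1$, or $\log|\alpha|\ge(a-b)/2>a/10$.

\emph{Step 4. Counting.} Let $n=|\CG|$, and let $k$ be the number of non-real $\alpha\in\CG$ with $\lambda\alpha\bar\alpha=1$. Since $\lambda$ is a unit,
\[
0=\sum_{\alpha\in\CG}\log|\alpha|\ \ge\ -3a-\frac{ka}2+(n-k-3)\frac a{10}.
\]
So $k\ge(n-33)/6$. By Galois transitivity, each $\gamma\in\CG$ admits at least $k$ ordered pairs $(\alpha,\alpha')\in\CG^2$ with $\alpha\alpha'=\gamma^{-1}$. So $\alpha_1\alpha_2=\alpha_3\alpha_4$ has at least $nk^2$ solutions in $\CG$.

On the other hand, suppose that $\alpha\alpha'\gamma^{-2}$ is a root of unity, with $\alpha,\alpha',\gamma\in\CG$. After conjugation we may assume $\gamma=\lambda$. Then $|\alpha|=|\alpha'|=\lambda$, and $\alpha=\alpha'=\gamma$ by Step~1. So $\CG$ injects into $\overline\BQ^\times/\text{torsion}$, and its image contains no three-term progression. By (AP), $n$ is bounded.
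\end{proof}

\section{Proof of the sparsity theorem}\label{SecProof}
We return to the notation of \S\ref{SecGeneric}. To prove Theorem~\ref{ThmSparse}, we must show that $f_s$ is not regularizable for general $s$.

\subsection{The case $e<d^2$ and $d<e^2$}
The set $\Ind(g^{-1})$ contains a curve $Q$. Otherwise $g^{-1}$ would restrict on a general plane to a birational morphism onto a surface of degree $d$, given by forms of degree $e$ without common zeros. This would force $d=e^2$.

Let $\Gamma\subset\BP^3\times\BP^3$ be the graph of $g$, with projections $p_1,p_2$. By Zariski's main theorem, the fibers of $p_2$ over $Q$ have positive dimension. So there is an irreducible surface $\Sigma\subset\Gamma$ with $p_2(\Sigma)=Q$. Its image $p_1(\Sigma)$ has positive dimension; choose a curve $R$ in it. All these objects are defined over $K_0$.

Apply Theorem~\ref{ThmPersist} to $f$ and its counterpart to $f^{-1}$. For general $s$, the forward orbit of $A_sQ_s$ and the backward orbit of $R_s$ are both regular and of unbounded degree.

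Suppose that such an $f_s$ is regularizable, and take $\psi,F,U$ from Lemma~\ref{LemModel}. Then $U$ meets $A_sQ_s$ and $R_s$. Therefore
\[
\Sigma^\circ=\{(x,y)\in\Sigma_s: x\in U,\ A_sy\in U\}
\]
is open and dense in $\Sigma_s$. By continuity on the graph, $F(\psi(x))=\psi(A_sy)$ on $\Sigma^\circ$. Since $F$ and $\psi|_U$ are injective, $y$ determines $x$. So the surface $\Sigma^\circ$ injects into the curve $Q_s$, which is absurd.

\subsection{The cases $d=e^2$ and $e=d^2$}
Exchanging $f$ and $f^{-1}$ if necessary, we assume $d=e^2$. Then $e<d^2$, and $\lambda_1(f_s^{-1})\le e=\sqrt d$ for general $s$.

There are finitely many algebraic units of degree at most $n_0$ whose conjugates all have modulus at most $d$. The integer $d$ is not one of them. Choose $\eta>0$ such that the interval $(d-\eta,d]$ contains none of these units, and such that $d-\eta>d^{5/8}$.

By Corollary~\ref{CorLambda}, $\lambda_1(f_s)$ lies in this interval for general $s$. If such an $f_s$ were regularizable, its regularization would satisfy $\lambda_1^4>d^{5/2}\ge\lambda_2^5$. By Lemma~\ref{LemGalois}, $\lambda_1(f_s)$ would be one of the excluded units. This completes the proof of Theorem~\ref{ThmSparse}. \qed

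\subsection{A complement on pseudo-automorphisms}
\begin{prop}\label{PropPseudoSparse}
Assume $e<d^2$ and $d<e^2$, and suppose that $g$ contracts a surface $D$ onto a curve. Then for general $s$, the map $f_s$ is not conjugate to a pseudo-automorphism of a smooth projective threefold.
\end{prop}
\begin{proof}
Apply Theorem~\ref{ThmPersist} to the curve $g(D)$, and its counterpart to a curve in $D$. For general $s$, the valuation $(f_s^n)_*\mathrm{ord}_{D_s}$ is then centered on a surface for all $n\le0$, and on a curve for all $n\ge1$. In particular these valuations are pairwise distinct.

A pseudo-automorphism of $V$ permutes the prime divisors of $V$. So either all or none of these valuations would be divisors on $V$. Both are impossible, because the prime divisors of $V$ and of $\BP^3$ agree up to finitely many.
\end{proof}

\section{Density of pseudo-automorphisms}\label{SecDense}
In this section we prove Theorem~\ref{ThmDense}. We fix $m\ge3$ and start afresh with notation.

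\subsection{A degeneration to linear maps}\label{SubNormal}
Use coordinates $(x_1,\dots,x_{m-1},y)$ on $\BA^m\subset\BP^m$. For $w\in\BA^m$, write $\hat w=(1,w)$, and put $\nu=(0,\dots,0,1)$. Let $z_0=(1,\dots,1,0)$, and let $z_1,\dots,z_m\in\BA^m$ be such that $\hat z_1,\dots,\hat z_m,\nu$ form a basis. Define linear forms $\ell,u_i$ and scalars $\eps,c_i$ by
\[
X=\ell(X)\,\nu+\sum_{i=1}^mu_i(X)\,\hat z_i,\qquad \sum_{i=0}^mc_i\hat z_i=\eps\nu,\qquad c_0=1 .
\]
We write $\ell(w)$ and $u_i(w)$ for the values at $\hat w$. Assume that all $c_i$ are invertible, and set
\[
g(X)=\ell\,\nu+\sum_{i=1}^m\frac{u_i\,\ell}{\ell+\eps u_i/c_i}\,\hat z_i .
\]

If $\eps\ne0$, then in the coordinates $\xi_i=\eps u_i/(c_i\ell)$ this is the map $\xi_i\mapsto1-(1+\xi_i)^{-1}$. So $g$ equals $\sigma$ up to linear maps on both sides. It contracts the hyperplanes $\ell=0$ and $\ell+\eps u_i/c_i=0$, which form a simplex with vertices $z_0,\dots,z_m$. The corresponding vertices for $g^{-1}$ are
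\[
z_0'=(1,\dots,1,-2\eps),\qquad z_i'=z_i\quad(i\geq 1).
\]
If $\eps=0$, then $g$ is the identity. At affine points $w$ where $\ell$ is invertible, we have
\begin{equation}\label{EqKick}
g(w)\equiv w-\eps\,\frac{P(w)}{\ell(w)}\pmod{\eps^2},\qquad P(w):=\sum_{i=1}^m\frac{u_i(w)^2}{c_i}\,(z_i-w).
\end{equation}
When $\eps=0$, the polynomial map $P$ vanishes at all of $z_0,\dots,z_m$. We denote its $x_j$-component by $P_j$.

Now put
\[
A(x,y)=\bigl(\alpha_1x_1,\dots,\alpha_{m-1}x_{m-1},\,(1+t)y+1\bigr),\qquad f=A\circ g,
\]
with $\alpha_j$ and $1+t$ invertible. The parameters $(\alpha,t,z_1,\dots,z_m)$ form an open subscheme $\CP$ of $\BA_{\mathbb Z}^{m(m+1)}$.

Call a parameter \emph{good} if $\eps\ne0$ and there are a permutation $\pi$ of $\{0,\dots,m\}$ and integers $n_i\ge1$ such that
\begin{equation}\label{EqOrbit}
f^{n_i-1}(Az_i')=z_{\pi(i)}\qquad(0\le i\le m).
\end{equation}
Here we require the points $f^k(Az_i')$, $0\le k<n_i$, to be pairwise distinct, and to lie off the contracted hyperplanes when $k<n_i-1$. For a good parameter, $f$ lifts to a pseudo-automorphism of the blow-up of these points, as in \cite{BDK}. Indeed, $f$ becomes an isomorphism in codimension one once the $z_i$ are blown up in the source and the $Az_i'$ in the target, and it matches the remaining points by local isomorphisms.

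\begin{lemma}\label{LemReduce}
If the good parameters are Zariski dense in $\CP_\BC$, then Theorem~\ref{ThmDense} holds.
\end{lemma}
\begin{proof}
It suffices to show that a general twist $f=L\circ\sigma$ is linearly conjugate to a member of the family.

Consider the pairs $(L,\nu)$, where $\nu$ is a fixed point of $f$ off the coordinate hyperplanes. They form an irreducible variety. It dominates $\PGL_{m+1}$, because the differential of $f$ at $\nu$ can be prescribed and non-degenerate fixed points persist.

The map $g$ depends only on the projective frame $(z_0,\dots,z_m,\nu)$, and it fixes $\nu$. Taking the coordinate points for the $z_i$, we can write $f=A\circ g$, where $A$ is an arbitrary projective transformation fixing $\nu$. A general such $A$ has distinct eigenvalues, and no $z_i$ lies on one of its invariant hyperplanes. So there are affine coordinates in which $\nu$ is the point at infinity of the last axis, $A=(\alpha_jx_j,(1+t)y')$, and $z_0=(1,\dots,1,1/t)$. Put $y=y'-1/t$.
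\end{proof}

\subsection{Solutions over finite fields}\label{SubFinite}
Fix distinct primes $r_2,\dots,r_{m-1},p$, and put $r=r_2\cdots r_{m-1}$. For $j\geq 2$, fix $\zeta_j\in\overline\BF_p^\times$ of order $r_j$. Let
\[
\Omega=\mu_{r_2}\times\dots\times\mu_{r_{m-1}}\times\BF_p\ \subset\ \BA^{m-1}(\overline\BF_p),
\]
with coordinates $(x_2,\dots,x_{m-1},y)$, and assume $|\Omega|>2^m+m+1$. Put $\omega_0=(1,\dots,1,0)$. Fix $\omega_1,\dots,\omega_m\in\Omega$ such that any $m$ of the points $\omega_0,\dots,\omega_m$ are affinely independent. Let $(c_i)$ be the affine relation between them with $c_0=1$, and let $y_i=y(\omega_i)$. We assume
\begin{equation}\label{EqGeneral}
\sum_{i=0}^m c_iy_i^2\ne0 .
\end{equation}

For $\eta\in\BA^{m-1}$ with last coordinate $\eta_y\ne0$, put
\[
h(\omega)=1+\langle\eta,\omega-\omega_0\rangle,\qquad \bar z_i=(h(\omega_i),\omega_i).
\]
These points are as in \S\ref{SubNormal}, with $\eps=0$, with the same $c_i$, and with $\ell(x_1,\omega)=(h(\omega)-x_1)/\eta_y$.

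Fix a power $q_0$ of $p$ with $r\mid q_0-1$. Let $q$ run through the powers $q_0^k$ with $k$ prime to $r$. Write $q-1=Dn$, where $n$ is prime to $r$ and all prime factors of $D$ divide $r$. Then $D>1$ is independent of $q$, and so is the residue $n\equiv-1/D\pmod p$. Fix $\chi\in\mu_D\setminus\{1\}$. Call $\eta\in\BF_q^{m-1}$ \emph{admissible} if $\eta_y\neq 0$ and
\[
h(\omega_i)^n=1\quad(0\le i\le m),\qquad h(\omega)^n=\chi\quad\text{for all other }\omega\in\Omega .
\]

Let $\eta$ be admissible, and let $\zeta_1$ have order $n$. The linear map $\bar A(x,y)=(\zeta_jx_j,y+1)$ has order $N=nrp$. The orbit of $\bar z_0$ is $\mu_n\times\Omega$, and it meets the hyperplane $\ell=0$ exactly in $\bar z_0,\dots,\bar z_m$. Let $n_i$ be the first return time of $\bar z_i$ to this hyperplane, and let $\bar z_{\pi(i)}$ be the point of return. We obtain a solution of \eqref{EqOrbit} with $\eps=0$, for which $\pi$ is a cycle and $\sum n_i=N$.

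The lifting of this solution is controlled by the following quantities, where $1\le j\le m-1$:
\[
a_j=-\sum_{\substack{w\in\mu_n\times\Omega\\ \ell(w)\ne0}}\frac{P_j(w)}{x_j(w)\,\ell(w)},\qquad
b_j=\frac{\partial\ell}{\partial x_j}\sum_{i=0}^mc_iy_i\,x_j(\bar z_i),\qquad
\Theta=\sum_{j}b_j^{\,p}a_j .
\]
They do not depend on $\zeta_1$.

\begin{lemma}\label{LemTheta}
Let $R$ be a non-zero polynomial on $\BA^{m-1}$ over $\overline\BF_p$. For all large $q$, there is an admissible $\eta$ with $R(\eta)\ne0$ and $\Theta\ne0$.
\end{lemma}
\begin{proof}
For $\omega\ne\omega_0$, the equations $h(\omega)=0$ define distinct hyperplanes in the space of $\eta$, none of which passes through the origin. Adjoining $D$-th roots of these functions therefore gives a geometrically irreducible cover with group $\mu_D^{|\Omega|-1}$. By the Lang--Weil estimate for its twists, the number of admissible $\eta$ is asymptotic to $D^{1-|\Omega|}q^{m-1}$. So it suffices to show that $\Theta$ is given, on admissible $\eta$, by a non-zero rational function independent of $q$.

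For fixed $\omega$, the function $P_j(x_1,\omega)$ is a polynomial of degree at most $3$ in $x_1$, with coefficients in $\overline\BF_p[\eta,\eta_y^{-1}]$. We sum over $x_1\in\mu_n$ using partial fractions and, for $n>2$, the identities
\[
\sum_{x\in\mu_n}1=n,\qquad\sum_{x\in\mu_n}x^k=0\quad(0<|k|\le2),\qquad
\sum_{x\in\mu_n}\frac1{x-h}=\frac{n\chi}{(1-\chi)h}\quad(h^n=\chi).
\]
For $\omega=\omega_i$, the quotient $P_j/\ell$ is a polynomial in $x_1$, because $P(\bar z_i)=0$. In that case we sum over all of $\mu_n$ and subtract the term at $x_1=h(\omega_i)$.

Thus each $a_j$ is given by a rational function of $\eta$ which is independent of $q$. The contribution of a given $\omega$ has poles only along $\eta_y=0$ and $h(\omega)=0$.

Now take $\omega\notin\{\omega_0,\dots,\omega_m\}$. Along $h(\omega)=0$, the functions $a_j$ with $j\ge2$ have at most a simple pole. Up to terms with at most a simple pole, $a_1$ equals
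\[
\frac{n\chi\,\eta_y}{1-\chi}\cdot\frac{P_1(h(\omega),\omega)}{h(\omega)^2}.
\]
Let $u_1,\dots,u_m$ be the barycentric coordinates of $\omega$ with respect to $\omega_1,\dots,\omega_m$. Then
\[
P_1(h(\omega),\omega)=\Bigl\langle\eta,\ \sum_{i=1}^m\frac{u_i^2}{c_i}(\omega_i-\omega)\Bigr\rangle .
\]
The vector on the right vanishes only if $(u_i^2/c_i)$ is proportional to $(u_i)$. This means that $u_i\in\{0,\kappa c_i\}$ for some $\kappa$ and all $i$. Since $\sum u_i=1$, it happens for at most $2^m$ points $\omega$. Choose $\omega$ different from these.

Finally, using $\sum c_iy_i=0$, we get $b_1=-\eta_y^{-1}\langle\eta,\sum c_iy_i\omega_i\rangle$. This is non-zero by \eqref{EqGeneral}. A non-zero linear form in $\eta$ does not vanish identically on $h(\omega)=0$, and the $b_j$ have no pole there. So $\Theta$ has a double pole along this hyperplane, and is non-zero.
\end{proof}

\subsection{Lifting to characteristic zero}
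\begin{prop}\label{PropLift}
Let $\eta$ be admissible with $\Theta\ne0$. The solution of \S\ref{SubFinite} lifts to a solution of \eqref{EqOrbit} over a complete discrete valuation ring $(\CO,v)$ of characteristic zero. This lift satisfies
\[
t\ne0,\qquad v(\eps)\ge p\,v(t)>0 .
\]
\end{prop}
\begin{proof}
Let $W$ be the ring of Witt vectors of $\overline\BF_p$. The completed local ring of $\CP_W$ at our parameter has dimension $m(m+1)+1$. The form $\ell$ is a unit at all intermediate points of the orbits. So \eqref{EqOrbit} is a system of $m(m+1)$ equations in the maximal ideal of this ring, and the quotient has dimension at least one.

Normalizing a one-dimensional quotient domain, we get a solution over a complete discrete valuation ring $\CO$. The corresponding map does not factor through the residue field. For now we allow $v(p)=\infty$.

Put $s_j=\alpha_j^{N/p}-1$. Since $N/p$ is prime to $p$, we can use $s_j$ as a local coordinate in place of $\alpha_j$. Write $\bar z_i=\bar A^{k_i}\bar z_0$ with $0\le k_i<N$, so that $k_i\equiv y_i\pmod p$. We extract three consequences of \eqref{EqOrbit}.

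First, follow the coordinate $x_j$ once around the whole orbit. By \eqref{EqKick}, and since $x_j(z_i')=x_j(z_i)$, we get
\begin{equation}\label{EqOne}
(1+s_j)^p=\alpha_j^N=1-\eps\tilde a_j,
\end{equation}
where $\tilde a_j\in\CO$ reduces to $a_j$.

Second, modulo $\eps$ we have $z_i\equiv A^{k_i}z_0$ and $A^Nz_0\equiv z_0$. The coordinate $y$ gives
\begin{equation}\label{EqTwo}
\Phi(t):=\sum_{k=0}^{N-1}(1+t)^k\equiv0\pmod\eps .
\end{equation}
The prime $p$ divides $\binom Nk$ for $0<k<p$, divides $N$ exactly once, and does not divide $\binom Np$. So $\Phi(t)=p\cdot(\text{unit})+t^{p-1}\cdot(\text{unit})$.

Third, $\det(\hat z_0,\dots,\hat z_m)$ is divisible by $\eps$. Hence
\begin{equation}\label{EqThree}
\Delta(s,t):=\det\bigl(\widehat{A^{k_0}z_0},\dots,\widehat{A^{k_m}z_0}\bigr)\equiv0\pmod\eps .
\end{equation}
At the closed point, this matrix has kernel spanned by $(c_i)$ and cokernel given by $\ell$. So the differential of the determinant is a non-zero multiple of $\sum_i c_i\,\ell(d\hat z_i)$. In $W[[s,t]]$ we therefore have
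\begin{equation}\label{EqLinear}
\Delta\equiv(\text{unit})\cdot\sum_j\tilde b_js_j\pmod{(p,\ t,\ s_js_{j'})},
\end{equation}
where $\tilde b_j\in W$ lifts $b_j$.

Put $E=v(\eps)>0$. We claim that
\begin{equation}\label{EqClaim}
E\ge\frac p{p-1}\,v(p).
\end{equation}
Suppose not. Then $E$ is finite and $E/p<v(p)/(p-1)$.

If $v(s_j)<E/p$, then $(1+s_j)^p-1$ has valuation $p\,v(s_j)<E$, contrary to \eqref{EqOne}. So $v(s_j)\ge E/p$, and hence $v(ps_j)>E$. Modulo terms of valuation greater than $E$, we obtain $s_j^p\equiv-\eps\tilde a_j$ and
\[
\Bigl(\sum_j\tilde b_js_j\Bigr)^p\equiv-\eps\sum_j\tilde b_j^{\,p}\tilde a_j .
\]
As $\Theta\ne0$, the sum $\sum\tilde b_js_j$ has valuation exactly $E/p$.

If $v(t)\le E/p$, then $v(\Phi(t))=(p-1)v(t)<E$, contrary to \eqref{EqTwo}. So $v(t)>E/p$. Now \eqref{EqLinear} gives $v(\Delta)=E/p<E$, contrary to \eqref{EqThree}. This proves \eqref{EqClaim}.

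If $\CO$ had characteristic $p$, then \eqref{EqClaim} would give $\eps=0$. Then \eqref{EqOne} and \eqref{EqTwo} would give $s=t=0$, and hence $z_i=\bar z_i$. The solution would factor through the residue field, which is excluded. So $\CO$ has characteristic zero.

Finally $v(\Phi(t))\ge E>v(p)$ forces $(p-1)v(t)=v(p)$. With \eqref{EqClaim}, this proves the proposition.
\end{proof}

\begin{lemma}\label{LemInterior}
There is an integer $T\geq 1$, depending only on $m$, $p$ and $r$, with the following property. If $h(\omega_i)^T\ne h(\omega_j)^T$ for all $i\ne j$, then the lift in Proposition~\ref{PropLift} is a good parameter.
\end{lemma}
\begin{proof}
The points of the orbits have distinct reductions, and $\ell$ is a unit at the intermediate ones. So we only have to show that $\eps\ne0$.

Suppose $\eps=0$. Then $z_i=A^{k_i}z_0$ and $\alpha_j^N=(1+t)^N=1$. Looking at the reductions, we get $(1+t)^p=1$, and $\alpha_j^{pr_j}=1$ for $j\ge2$. So the last $m-1$ coordinates of the $z_i$ lie in a finite set of algebraic numbers depending only on $p$ and $r$. These coordinates determine the non-zero numbers $c_i$, which therefore also lie in a finite set. The first coordinate of the relation between the $\hat z_i$ reads
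\[
\sum_{i=0}^mc_i\,\alpha_1^{k_i}=0 .
\]

A homogeneous linear equation with fixed non-zero complex coefficients has, up to a common factor, only finitely many solutions in roots of unity for which no proper subsum vanishes \cite{Ev}. Apply this to a minimal vanishing subsum, which has at least two terms. For some $i\ne j$, the order of $\alpha_1^{k_i-k_j}$ then divides a fixed integer $T$. Reducing modulo the maximal ideal gives $h(\omega_i)^T=h(\omega_j)^T$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmDense}}
The $c_i$ depend only on the $x$-coordinates of the $z_i$, and $\eps=\sum c_i\,y(z_i)$. So we may use $\eps$ as a coordinate on $\CP$ in place of $y(z_m)$.

Suppose that the good complex parameters are not Zariski dense. They form a set stable under $\mathrm{Aut}(\BC)$, so they are zeros of a non-zero polynomial $G$ with integer coefficients. Then $G$ vanishes at the good parameters over every field of characteristic zero. We may assume that $\eps$ does not divide $G$. Write
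\[
G=t^k(G_0+tG_1)+\eps G_2,
\]
where $G_0\ne0$ involves neither $t$ nor $\eps$.

Substitute $z_i=(1+\langle\eta,\omega_i-\omega_0\rangle,\omega_i)$ into $G_0$, treating $\eta$ and $\omega_1,\dots,\omega_m$ as variables. A general configuration with $\eps=0$ has this form. So we obtain a non-zero integer polynomial $\widetilde G_0(\alpha,\omega_1,\dots,\omega_m,\eta)$. The conditions imposed on the $\omega_i$ in \S\ref{SubFinite} also amount to the non-vanishing of a non-zero integer polynomial.

A non-zero polynomial cannot vanish on a product of finite sets, each larger than its degree. Take the primes $r_j$ large, and then $p>k$ large enough that both polynomials stay non-zero modulo $p$. We can then choose $\zeta_2,\dots,\zeta_{m-1}$ and $\omega_1,\dots,\omega_m$ as in \S\ref{SubFinite}, in such a way that $\widetilde G_0$ specializes to a non-zero polynomial in $(\alpha_1,\eta)$ over $\overline\BF_p$.

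View this specialization as a polynomial in $\alpha_1$, and let $R(\eta)$ be the product of one of its non-zero coefficients with $\prod_{i<j}(h(\omega_i)^T-h(\omega_j)^T)$. Then $R\neq 0$. For large $q$, Lemma~\ref{LemTheta} gives an admissible $\eta$ with $R(\eta)\ne0$ and $\Theta\ne0$. The number of elements of order $n$ tends to infinity with $q$. So we can also choose $\zeta_1$ such that $\widetilde G_0$ does not vanish.

Proposition~\ref{PropLift} and Lemma~\ref{LemInterior} now give a good parameter in characteristic zero at which $G_0$ is a unit. At this parameter,
\[
v\bigl(t^k(G_0+tG_1)\bigr)=k\,v(t)<p\,v(t)\le v(\eps G_2).
\]
So $G$ does not vanish there, a contradiction. Theorem~\ref{ThmDense} follows from Lemma~\ref{LemReduce}. \qed

\section{A discussion on higher dimensions}\label{SecHigher}
Theorem~\ref{ThmDense} holds for all $m\ge3$, whereas we have proved sparsity only for $m=3$. We expect the following.

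\begin{conj}
For all $m\ge4$ and $d\ge2$, the regularizable maps are nowhere Zariski dense in $\Bir_d(\BP^m)$.
\end{conj}

Our proof uses the dimension in two essential places. First, the base loci in Proposition~\ref{PropAvoid} are surfaces and curves, so the growth estimate for hypersurfaces in Lemma~\ref{LemGrowth}.(ii) suffices. For $m\ge4$, one would need such an estimate for subvarieties of intermediate dimension which may depend on $A$. Second, Lemma~\ref{LemGalois} relies on the cubic intersection form of a threefold. We have not proved a substitute for either statement.

\end{document}
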